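\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\s}{\mathbb{S}^2}
\newcommand{\nx}{\nabla_x}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\nm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of the diffusive limit]{A Short Proof of the Diffusive Limit of the Unsteady Neutron Transport Equation in Bounded Domains}
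\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ouyang proved that the unsteady neutron transport equation in a smooth, possibly non-convex, bounded domain approaches its diffusive limit in $L^2$ at the rate $\e^{1/2}$. We give a short proof that needs neither a kernel estimate nor a cutoff at the grazing set. For in-flow data, one integration against an explicit weight shows that the error is $O(\e)$ in $L^1$. The maximum principle then gives the rate $\e^{1/p}$ in $L^p$ for every $1\le p<\infty$. For diffuse and specular reflection the basic energy identity suffices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The neutron transport equation describes particles that travel along straight lines and are scattered by a background medium. When the mean free path $\e$ is small, their density is close to a solution of the heat equation, except in thin layers near the boundary and the initial time. This paper concerns the size of the error.

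Let $\Omega\subset\mathbb{R}^3$ be a smooth bounded domain, not necessarily convex, with outward unit normal $n$. For $0<\e\le1$, the density $u^\e(t,x,w)$ solves
\begin{align}\label{transport}
\left\{
\begin{array}{ll}
\e\p_tu^\e+w\cdot\nx u^\e+\e^{-1}\big(u^\e-\ol{u^\e}\big)=0&\text{in }(0,T)\times\Omega\times\s,\\[3pt]
u^\e(0,x,w)=u_o(x,w)&\text{in }\Omega\times\s,
\end{array}
\right.
\end{align}
where $\ol f:=\frac1{4\pi}\int_{\s}f\ud w$. At points $y\in\p\Omega$ and for $w\cdot n(y)<0$, we impose one of the conditions
\begin{align}
u^\e&=g&&\text{(in-flow)},\label{inflow}\\
u^\e&=\PP u^\e+\e h&&\text{(diffuse reflection)},\label{diffuse}\\
u^\e&=\RR u^\e+\e h&&\text{(specular reflection)}.\label{specular}
\end{align}
Here
\[
\PP f:=\frac1\pi\int_{w\cdot n>0}f\,(w\cdot n)\ud w,\qquad \RR f(w):=f\big(w-2(w\cdot n)n\big),
\]
and the perturbation $h$ carries no flux:
\begin{align}\label{flux}
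\int_{w\cdot n<0}h(t,y,w)\,(w\cdot n)\ud w=0\quad\text{for all }t\text{ and }y.
\end{align}

\subsection{Notation}

Fix $T>0$ and put $Q:=(0,T)\times\Omega\times\s$ and $\Gamma:=(0,T)\times\p\Omega\times\s$. The parts of $\Gamma$ on which $w\cdot n$ is positive, negative and zero are $\Gamma_+$, $\Gamma_-$ and $\Gamma_0$. Integrals over $\Gamma_\pm$ use the measure $|w\cdot n|\ud w\ud S\ud t$. We write $a\ls b$ if $a\le Cb$ with $C$ independent of $\e$. The equation in \eqref{transport} reads $\LL u^\e=0$, where
\[
\LL f:=Df+\e^{-2}(f-\ol f),\qquad D:=\p_t+\e^{-1}w\cdot\nx .
\]

Let $d(x)$ be the distance to $\p\Omega$. In a collar $\{d\le d_0\}$, both $d$ and the nearest boundary point $y(x)$ are smooth, and $\nx d=-n(y(x))$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and is supported in $[0,d_0)$.

Cover $\p\Omega$ by finitely many charts, each with a smooth family of rotations $O(y)$ satisfying $O(y)n(y)=-e_3$. The velocity in this frame is
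\[
v:=O(y)w,\qquad \mu:=v_3=-w\cdot n(y).
\]
As in \cite{O}, boundary data are differentiated in the frame attached to the boundary. Thus the norm of $W^{2,\infty}_tW^{3,\infty}_xW^{1,\infty}_w(\Gamma_-)$ bounds the mixed derivatives of order at most $2$ in $t$, $3$ in $y$ and $1$ in $v$.

\subsection{Main Results}

\begin{theorem}[In-flow case]\label{thm:inflow}
Assume that
\begin{align}\label{assumption}
\nm{u_o}_{W^{3,\infty}_xL^\infty_w}+\nm{g}_{W^{2,\infty}_tW^{3,\infty}_xW^{1,\infty}_w(\Gamma_-)}\ls1,
\end{align}
and that
\begin{align}\label{compatibility}
u_o(y,w)=g(0,y,w)=C(y)\quad\text{for }y\in\p\Omega.
\end{align}
Then \eqref{transport}, \eqref{inflow} has a unique solution $u^\e\in L^\infty(Q)$, and
\begin{align}\label{main}
\nm{u^\e-U}_{L^p(Q)}\ls\e^{1/p}\quad\text{for every }1\le p<\infty.
\end{align}
Here $U(t,x)$ solves
\begin{align}\label{heat}
\p_tU-\tfrac13\Delta_xU=0,\qquad U|_{t=0}=\ol{u_o},\qquad U|_{\p\Omega}=b,
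\end{align}
and $b(t,y)$ is the limit as $\eta\to\infty$ of the bounded solution $\Phi(\eta,v)$ of the Milne problem
\begin{align}\label{milne}
\mu\,\p_\eta\Phi+\Phi-\ol\Phi=0\quad(\eta>0),\qquad \Phi(0,v)=G(v)\quad(\mu>0),
\end{align}
with $G=g(t,y,\cdot)$.
\end{theorem}

\begin{theorem}[Diffuse-reflection case]\label{thm:diffuse}
Assume that $\nm{u_o}_{W^{1,\infty}_xL^\infty_w}+\nm{h}_{L^\infty(\Gamma_-)}\ls1$, that $u_o(y,w)$ is independent of $w$ for $y\in\p\Omega$, and that \eqref{flux} holds. Then \eqref{transport}, \eqref{diffuse} has a unique solution $u^\e\in L^\infty(Q)$, and
\begin{align}\label{main2}
\nm{u^\e-U}_{L^2(Q)}\ls\e^{1/2},
\end{align}
where $U(t,x)$ solves
\begin{align}\label{neumann}
\p_tU-\tfrac13\Delta_xU=0,\qquad U|_{t=0}=\ol{u_o},\qquad \p_nU|_{\p\Omega}=0.
\end{align}
\end{theorem}

\begin{theorem}[Specular-reflection case]\label{thm:specular}
In addition to the hypotheses of Theorem~\ref{thm:diffuse}, assume that $\nm{h}_{W^{1,\infty}(\Gamma_-)}\ls1$ and $h|_{\Gamma_0}=0$. Then \eqref{transport}, \eqref{specular} has a unique solution $u^\e\in L^\infty(Q)$, and \eqref{main2} holds with $U$ given by \eqref{neumann}.
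\end{theorem}

\begin{remark}
The main theorem of \cite{O} is the case $p=2$ of Theorem~\ref{thm:inflow}. Theorems~\ref{thm:diffuse} and~\ref{thm:specular} are the other two theorems of that paper, under weaker hypotheses.
\end{remark}

\begin{remark}
In \cite{O} the heat equation is printed without the factor $\frac13$. This factor comes from $\ol{w_iw_j}=\frac13\delta_{ij}$ and has to be restored. For instance, if $g=0$ and $u_o$ is a Dirichlet eigenfunction of $-\Delta_x$ with eigenvalue $\lambda$, then the limit is $\ue^{-\lambda t/3}u_o$ and not $\ue^{-\lambda t}u_o$.
\end{remark}

\subsection{Overview of the Method}

The expansion of $u^\e$ into an interior solution and a Milne layer is classical \cite{BLP,BSS}. On a curved boundary the transport operator differentiates the layer in $\mu$, and this derivative is unbounded at the grazing set. Wu and Guo \cite{WG} showed that the classical expansion then fails in $L^\infty$, and introduced a geometric correction, which has been developed for convex domains; see \cite{Wu}.

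General smooth domains were treated in $L^2$ by Guo and Wu \cite{GW} in the steady case, and by Ouyang \cite{O} in the unsteady case. These proofs cut off the layer near $\mu=0$ and couple an energy estimate with a kernel estimate for the average of the remainder. In \cite{O} the kernel estimate combines three test functions, built from a Poisson problem whose source is that average, with Hardy's inequality. The recent $L^2$ theorem for polygons \cite{OW} also rests on a kernel estimate.

We work in $L^1$ instead. By the maximum principle $u^\e-U$ is bounded, so that
\[
\nm{u^\e-U}_{L^2}^2\ls\nm{u^\e-U}_{L^1},
\]
and it is enough to prove an $O(\e)$ bound in $L^1$. Two facts give this bound.
\begin{enumerate}
\item The $\mu$-derivative of the Milne solution is integrable (Lemma~\ref{lem:milne}). The uncut layer therefore leaves a source whose velocity integral has size $\e^{-1}$ on a strip of width $\e$.
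\item A source at distance $d$ from the boundary affects the solution in $L^1$ only with the weight $d+\e$ (Lemma~\ref{lem:L1}). Physically, most particles created near the boundary leave the domain quickly.
\end{enumerate}
The layer thus contributes $\e^{-1}\cdot\e\cdot\e=\e$. The remainder is never split into its average and its fluctuation, and the only test function is fixed in advance. We also avoid the curvilinear form of the transport operator and the two higher-order heat problems of \cite{O}. The results we quote are Green's formula, standard regularity for the Laplace and heat equations, and the classical solvability of \eqref{milne}.

The ingredients have precedents. Integrating Kato's inequality against the torsion function is a standard device for elliptic equations with $L^1$ data; see \cite{BCMR}. For transport equations, Li, Lu and Sun \cite{LLS} multiply by the sign of a difference to compare half-space problems, and Ren and Zhong \cite{RZ} obtain $L^1$ stability for an inverse problem in the diffusive regime with a weight that is small near the boundary. Supersolutions are the basis of the approach of Dematt\`e and Vel\'azquez \cite{DV}. BV regularity of a Milne layer is used for the Boltzmann equation in \cite{EGMW}. Egger and Schlottbom \cite{ES} interpolate with the $L^\infty$ bound, and our treatment of the reflection problems adapts their energy argument for a first-order expansion. The thin extension of $h$ in Section~\ref{sec:specular} is taken from \cite{O}. To our knowledge, the combination of (1) and (2), and the resulting $O(\e)$ bound in $L^1$, are new for this problem.

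Sections~\ref{sec:asymptotic}--\ref{sec:limit} prove Theorem~\ref{thm:inflow}. Sections~\ref{sec:diffuse} and~\ref{sec:specular} prove the other two theorems.

\section{Asymptotic Analysis}\label{sec:asymptotic}

We assume \eqref{assumption} and \eqref{compatibility}, and construct the approximate solution
\begin{align}\label{ua}
u_a:=U-\e\,w\cdot\nx U+U^I+U^B.
\end{align}

\subsection{Boundary Layer}

We recall the classical result on \eqref{milne}.

\begin{proposition}[Milne problem \cite{BLP,BSS}]\label{prop:milne}
There are absolute constants $C>0$ and $0<\kappa<1$ with the following property. For every bounded $G$, problem \eqref{milne} has a unique bounded solution $\Phi$, and there is a number $\Phi_\infty$ such that
\begin{align}\label{decay}
|\Phi_\infty|+\ue^{\kappa\eta}|\Phi(\eta,v)-\Phi_\infty|\le C\nm{G}_{L^\infty}.
\end{align}
\end{proposition}

This is usually stated for $G=G(\mu)$. The general case follows because, if $G$ has mean zero on each circle $\{\mu=\text{const}\}$, the solution is $\mathbf 1_{\{\mu>0\}}\ue^{-\eta/\mu}G$.

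\begin{lemma}[Integrability at the grazing set]\label{lem:milne}
If $\nm{G}_{W^{1,\infty}}\ls1$, then $\Psi:=\Phi-\Phi_\infty$ belongs to $W^{1,1}\big((0,\infty)\times\s\big)$, and
\begin{align}\label{W11}
\int_{\s}|\nabla_v\Psi(\eta,v)|\ud v\ls\ue^{-\kappa\eta}.
\end{align}
\end{lemma}

\begin{proof}
Put $J:=\ol\Psi$. For $0\le\eta<\eta'$, the bound \eqref{decay} and the equation $\mu\p_\eta\Psi=J-\Psi$ give
\[
|\Psi(\eta',v)-\Psi(\eta,v)|\ls\ue^{-\kappa\eta}\min\Big\{1,\frac{\eta'-\eta}{|\mu|}\Big\}\le\ue^{-\kappa\eta}\Big(\frac{\eta'-\eta}{|\mu|}\Big)^{1/2}.
\]
Average this in $v$, and extend $J$ to negative arguments by the constant $J(0)$. We obtain
\begin{align}\label{holder}
|J(\eta-s\mu)-J(\eta)|\ls\ue^{-\kappa(\eta-s)}|s\mu|^{1/2}\qquad(\eta,s\ge0,\ |\mu|\le1).
\end{align}
Integration of the equation in $\eta$ gives
\[
\Psi=\mathbf 1_{\{\mu>0\}}\ue^{-\eta/\mu}\big(G-\Phi_\infty-J(0)\big)+I,\qquad I(\eta,\mu):=\int_0^\infty\ue^{-s}J(\eta-s\mu)\ud s.
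\]
For $\eta>0$ both terms are continuous across $\mu=0$, so it suffices to integrate their derivatives over $\mu\neq0$. The first term satisfies the conclusions because $G$ is Lipschitz and, by monotonicity,
\[
\int_0^1|\p_\mu\ue^{-\eta/\mu}|\ud\mu=\ue^{-\eta},\qquad\int_0^\infty|\p_\eta\ue^{-\eta/\mu}|\ud\eta=1.
\]
To differentiate $I$, substitute $r=\eta-s\mu$, so that the derivatives fall on the exponential kernel. Since $\int_0^\infty(s-1)\ue^{-s}\ud s=0$, the result is
\[
\mu\p_\mu I=\int_0^\infty(s-1)\ue^{-s}\big[J(\eta-s\mu)-J(\eta)\big]\ud s,\qquad
\mu\p_\eta I=-\int_0^\infty\ue^{-s}\big[J(\eta-s\mu)-J(\eta)\big]\ud s.
\]
By \eqref{holder} and $\kappa<1$, we have $|\p_\mu I|+|\p_\eta I|\ls\ue^{-\kappa\eta}|\mu|^{-1/2}$, which is integrable.
\end{proof}

Now take $G=g(t,y,\cdot)$, and denote the corresponding $\Phi_\infty$ and $\Psi$ by $b(t,y)$ and $\Psi(t,y,\eta,v)$. Both depend linearly on $G$. Applying \eqref{decay} to difference quotients in $(t,y)$, we find
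\begin{align}\label{parameters}
\nm{b}_{W^{2,\infty}_tW^{3,\infty}_y}\ls1,\qquad|\Psi|+|\p_t\Psi|+|\nabla_y\Psi|\ls\ue^{-\kappa\eta}.
\end{align}
Define
\[
U^B(t,x,w):=\chi(d)\,\Psi\big(t,y,d/\e,O(y)w\big),\qquad d=d(x),\quad y=y(x).
\]
By uniqueness in Proposition~\ref{prop:milne}, $b$ and $U^B$ do not depend on the chart. We have $U^B\in W^{1,1}(Q)$ and $U^B=g-b$ on $\Gamma_-$. By \eqref{compatibility}, the Milne solution at $t=0$ is constant, so $U^B|_{t=0}=0$ and $b|_{t=0}=\ol{u_o}|_{\p\Omega}$.

Since $w\cdot\nx d=\mu$, the terms of order $\e^{-2}$ in $\LL U^B$ add up to $\e^{-2}\chi(d)(\mu\p_\eta\Psi+\Psi-\ol\Psi)=0$. The other terms come from $\p_t$ and from differentiating the smooth functions $\chi(d(x))$, $y(x)$ and $O(y(x))$. Hence, in the collar,
\[
|\LL U^B|\ls\e^{-1}\big(|\Psi|+|\p_t\Psi|+|\nabla_y\Psi|+|\nabla_v\Psi|\big),
\]
and \eqref{W11}, \eqref{parameters} give
\begin{align}\label{UB}
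|U^B|+\e\int_{\s}|\LL U^B|\ud w\ls\ue^{-\kappa d/\e}.
\end{align}

\subsection{Interior Solution}

\begin{lemma}\label{lem:heat}
The solution of \eqref{heat} satisfies $\nm{U}_{L^\infty}+\nm{U}_{L^2_tH^3_x}+\nm{\p_tU}_{L^2_tH^1_x}\ls1$.
\end{lemma}

\begin{proof}
The first bound is the maximum principle. For the others, let $\tilde b:=\chi(d)\,b(t,y(x))$. Then $W:=U-\tilde b$ solves
\[
\p_tW-\tfrac13\Delta_xW=f:=\tfrac13\Delta_x\tilde b-\p_t\tilde b,\qquad W|_{\p\Omega}=0,\qquad W(0)\in H^2\cap H^1_0.
\]
By \eqref{parameters}, $f$ is bounded in $H^1_tL^2_x\cap L^2_tH^1_x$. For $W(0)\in H^2\cap H^1_0$ and $f\in H^1_tL^2_x$, the standard estimate \cite[\S7.1.3, Theorem~5]{Evans} bounds $\p_tW$ in $L^2_tH^1_x$. So $\Delta_xW=3(\p_tW-f)$ is bounded in $L^2_tH^1_x$, and elliptic regularity bounds $W$ in $L^2_tH^3_x$.
\end{proof}

For any solution $U$ of $\p_tU=\frac13\Delta_xU$, direct computation gives
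\begin{align}\label{interior}
\LL(U-\e\,w\cdot\nx U)=-A[U]-\e\,w\cdot\nx\p_tU,\qquad A[U]:=(w\cdot\nx)^2U-\tfrac13\Delta_xU,
\end{align}
and $\ol{A[U]}=0$.

\subsection{Initial Layer}

A single function corrects the initial value and removes the term $A[U]$:
\[
U^I(t):=\ue^{-t/\e^2}(u_o-\ol{u_o})+\int_0^t\ue^{-(t-s)/\e^2}A[U](s)\ud s.
\]
It satisfies $\ol{U^I}=0$ and $\p_tU^I+\e^{-2}U^I=A[U]$. Since $\int_0^\infty\ue^{-t/\e^2}\ud t=\e^2$, Lemma~\ref{lem:heat} yields
\begin{align}\label{UI}
\LL U^I=A[U]+\e^{-1}w\cdot\nx U^I,\qquad\nm{U^I}_{L^1(Q)}+\nm{\nx U^I}_{L^1(Q)}\ls\e^2.
\end{align}

\section{Remainder Equation}\label{sec:equation}

A function $f\in L^1(Q)$ with $Df\in L^1(Q)$ is absolutely continuous along almost every characteristic segment, and its traces are its values at the endpoints. If $f(0)$ and $f|_{\Gamma_-}$ are integrable, integration along the segments gives Green's formula (see \cite[Chapter~XXI]{DL})
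\begin{align}\label{green}
\int_QDf=\int_{\Omega\times\s}\big(f(T)-f(0)\big)+\e^{-1}\Big(\int_{\Gamma_+}f-\int_{\Gamma_-}f\Big).
\end{align}
For bounded $f$, applying this to $f^2$ on $(0,t)$ gives the energy identity
\begin{align}\label{energy}
\nm{f(t)}_{L^2}^2+\frac2{\e^2}\int_0^t\nm{f-\ol f}_{L^2}^2+\frac1\e\Big(\nm{f}_{L^2(\Gamma_+)}^2-\nm{f}_{L^2(\Gamma_-)}^2\Big)=\nm{f(0)}_{L^2}^2+2\int_0^t\!\!\int_{\Omega\times\s}f\,\LL f,
\end{align}
where the boundary norms are taken over $(0,t)$.

The next statement is standard. We include a proof that covers all three boundary conditions.

\begin{proposition}[Well-posedness]\label{prop:wellposed}
Let $\BB$ be $0$, $\PP$ or $\RR$. Let $u_o$ and $k$ be bounded, and assume $|k|\le C|w\cdot n|$ if $\BB=\RR$. Then \eqref{transport} has a unique bounded solution with $u^\e=\BB u^\e+k$ on $\Gamma_-$. If $\BB=0$, then $|u^\e|\le\max\{\nm{u_o}_{L^\infty},\nm{k}_{L^\infty}\}$.
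\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{energy}, because $\nm{\BB f}_{L^2(\Gamma_-)}\le\nm{f}_{L^2(\Gamma_+)}$. For existence we may assume $u_o,k\ge0$, by taking positive and negative parts. Starting from $u_0=0$, solve
\[
\e^2Du_{j+1}+u_{j+1}=\ol{u_j},\qquad u_{j+1}(0)=u_o,\qquad u_{j+1}|_{\Gamma_-}=\BB u_j+k
\]
along characteristics. By induction the sequence increases, and it stays below any smooth $Z\ge0$ with $\LL Z\ge0$, $Z(0)\ge u_o$, and $Z-\BB Z\ge k$ on $\Gamma_-$. If such a $Z$ exists, the monotone limit is a bounded solution.

For $\BB=0$ take $Z=\max\{\nm{u_o}_{L^\infty},\nm{k}_{L^\infty}\}$. Otherwise take $Z=M\big(2+\chi(d)\,w\cdot\nx d\big)+M't$. On $\Gamma_-$ we have $Z-\PP Z=M(\mu+\frac23)$ and $Z-\RR Z=2M\mu$. So it suffices to choose $M$ large, and then $M'$ large depending on $M$ and $\e$.
\end{proof}

Let $u^\e$ be the in-flow solution and put $R:=u^\e-u_a$. By \eqref{ua}, \eqref{interior} and \eqref{UI},
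\begin{align}\label{remainder}
\left\{
\begin{array}{l}
\LL R=S:=\e\,w\cdot\nx\p_tU-\e^{-1}w\cdot\nx U^I-\LL U^B,\\[3pt]
R(0)=\e\,w\cdot\nx\ol{u_o},\\[3pt]
R|_{\Gamma_-}=\e\,w\cdot\nx U-U^I.
\end{array}
\right.
\end{align}

\begin{lemma}\label{lem:source}
We have $S\in L^1(Q)$ and $\nm{(d+\e)S}_{L^1(Q)}+\nm{R(0)}_{L^1}+\nm{R}_{L^1(\Gamma_-)}\ls\e$.
\end{lemma}

\begin{proof}
The first two terms of $S$ are $O(\e)$ in $L^1(Q)$ by Lemma~\ref{lem:heat} and \eqref{UI}. The same bounds and the trace inequality for $W^{1,1}(\Omega)$ control $R|_{\Gamma_-}$, and the bound for $R(0)$ is immediate. Finally, \eqref{UB} shows that $\LL U^B\in L^1(Q)$ and
\[
\nm{(d+\e)\LL U^B}_{L^1(Q)}\ls\int_0^\infty(r+\e)\,\e^{-1}\ue^{-\kappa r/\e}\ud r\ls\e.\qedhere
\]
\end{proof}

\section{Remainder Estimate}\label{sec:estimate}

\begin{lemma}[Weighted $L^1$ estimate]\label{lem:L1}
There is $\e_0>0$, depending only on $\Omega$, such that the following holds for $\e\le\e_0$. If $R$ and $S=\LL R$ belong to $L^1(Q)$, then
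\[
\nm{R}_{L^1(Q)}\ls\nm{(d+\e)S}_{L^1(Q)}+\nm{R(0)}_{L^1}+\nm{R}_{L^1(\Gamma_-)}.
\]
\end{lemma}

\begin{proof}
Let $\xi\in C^\infty(\ol\Omega)$ solve $-\Delta_x\xi=3$ with $\xi|_{\p\Omega}=0$, so that $0\le\xi\ls d$. Put
\[
z:=\xi+\e\,w\cdot\nx\xi+\e^2(w\cdot\nx)^2\xi+M\e,\qquad M:=\nm{\nx\xi}_{L^\infty}+\nm{\nx^2\xi}_{L^\infty}.
\]
Then $0\le z\ls d+\e$. For the formal adjoint $\LL^*z:=-Dz+\e^{-2}(z-\ol z)$, we compute
\[
\LL^*z=-\tfrac13\Delta_x\xi-\e(w\cdot\nx)^3\xi=1-\e(w\cdot\nx)^3\xi\ge\tfrac12\qquad\text{if }\e\le\e_0.
\]
The chain rule along characteristics gives Kato's inequality
\[
\LL|R|=\sgn(R)\,S+\e^{-2}\big(\sgn(R)\,\ol R-\ol{|R|}\big)\le|S|.
\]
Multiply it by $z$ and apply \eqref{green} to $z|R|$. The terms at $t=T$ and on $\Gamma_+$ are nonnegative and may be dropped. Therefore
\[
\frac12\int_Q|R|\le\int_Q|R|\,\LL^*z\le\int_Qz|S|+\int_{\Omega\times\s}z|R(0)|+\e^{-1}\int_{\Gamma_-}z|R|.
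\]
Since $z\ls\e$ on $\p\Omega$, the lemma follows.
\end{proof}

\section{Diffusive Limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:inflow}]
Proposition~\ref{prop:wellposed} gives existence and uniqueness. Together with Lemma~\ref{lem:heat}, it also gives $\nm{u^\e-U}_{L^\infty(Q)}\ls1$, so we may assume $\e\le\e_0$. Lemmas~\ref{lem:source} and~\ref{lem:L1} show that $\nm{R}_{L^1(Q)}\ls\e$. In the decomposition
\[
u^\e-U=R-\e\,w\cdot\nx U+U^I+U^B,
\]
the last three terms are also $O(\e)$ in $L^1(Q)$, by Lemma~\ref{lem:heat}, \eqref{UI} and \eqref{UB}. Hence
\[
\nm{u^\e-U}_{L^p(Q)}\le\nm{u^\e-U}_{L^\infty(Q)}^{1-1/p}\nm{u^\e-U}_{L^1(Q)}^{1/p}\ls\e^{1/p}.\qedhere
\]
\end{proof}

\section{Diffuse-Reflection Boundary Problem}\label{sec:diffuse}

With reflection there is no boundary layer at leading order, and the energy identity alone gives the rate $\e^{1/2}$.

\subsection{Asymptotic Analysis}

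Let $\Lambda$ be the self-adjoint operator $-\frac13\Delta_x$ with the Neumann condition, so that \eqref{neumann} means $U(t)=\ue^{-t\Lambda}\ol{u_o}$. Since $\ol{u_o}$ need not satisfy the boundary condition, we use the smooth solution $V(t):=U(t+\e)$. It satisfies
\begin{align}\label{V}
\nm{V(0)}_{H^1}+\nm{V}_{L^2_tH^2_x}\ls1,\qquad
\nm{V-U}_{L^\infty_tL^2_x}\ls\e^{1/2},\qquad
\nm{\nx\p_tV}_{L^2_tL^2_x}\ls\e^{-1/2}.
\end{align}
Indeed, $\ol{u_o}$ is bounded in $H^1$, which is the domain of $\Lambda^{1/2}$, and $\nm{f}_{H^2}\ls\nm{\Lambda f}_{L^2}+\nm{f}_{L^2}$ on the domain of $\Lambda$. So \eqref{V} follows by expanding in eigenfunctions and using, for $\lambda\ge0$,
\[
\int_0^\infty\lambda^2\ue^{-2t\lambda}\ud t\le\lambda,\qquad(1-\ue^{-\e\lambda})^2\le\e\lambda,\qquad\int_\e^\infty\lambda^3\ue^{-2t\lambda}\ud t\le\e^{-1}\lambda.
\]

For both reflection problems we take
\begin{align}\label{ua2}
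u_a:=V-\e\,w\cdot\nx V+\ue^{-t/\e^2}(u_o-\ol{u_o}).
\end{align}
The last term vanishes on $\p\Omega$ by hypothesis. By \eqref{interior}, we have $-\LL u_a=S_1+\e^{-1}S_2$ with
\[
S_1:=\e\,w\cdot\nx\p_tV-\e^{-1}\ue^{-t/\e^2}w\cdot\nx(u_o-\ol{u_o}),\qquad S_2:=\e A[V],\qquad\ol{S_2}=0.
\]
The bounds \eqref{V} give
\begin{align}\label{errors}
\nm{S_1}_{L^1_tL^2_{x,w}}+\nm{S_2}_{L^2(Q)}+\nm{u_o-u_a(0)}_{L^2}+\nm{u_a-U}_{L^2(Q)}\ls\e^{1/2}.
\end{align}

\subsection{Remainder Estimate}

\begin{lemma}[Energy estimate]\label{lem:energy}
Let $R$ be bounded and satisfy $\LL R=F_1+\e^{-1}F_2$ with $\ol{F_2}=0$. Suppose that $R=\BB R+H$ on $\Gamma_-$, where either $\BB=\PP$ and $H$ satisfies \eqref{flux}, or $\BB=\RR$ and $H=0$. Then
\[
\nm{R}_{L^\infty_tL^2_{x,w}}\ls\nm{R(0)}_{L^2}+\nm{F_1}_{L^1_tL^2_{x,w}}+\nm{F_2}_{L^2(Q)}+\e^{-1/2}\nm{H}_{L^2(\Gamma_-)}.
\]
\end{lemma}

\begin{proof}
In both cases $\BB R$ and $H$ are orthogonal on $\Gamma_-$. So on every time interval
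\[
\nm{R}_{L^2(\Gamma_-)}^2\le\nm{R}_{L^2(\Gamma_+)}^2+\nm{H}_{L^2(\Gamma_-)}^2.
\]
Since $\ol{F_2}=0$, we also have
\[
2\e^{-1}\int F_2R=2\e^{-1}\int F_2(R-\ol R)\le\int F_2^2+\e^{-2}\int(R-\ol R)^2.
\]
Inserting these bounds in \eqref{energy} gives
\[
\nm{R(t)}_{L^2}^2\le\nm{R(0)}_{L^2}^2+\nm{F_2}_{L^2(Q)}^2+\e^{-1}\nm{H}_{L^2(\Gamma_-)}^2+2\nm{F_1}_{L^1_tL^2_{x,w}}\nm{R}_{L^\infty_tL^2_{x,w}}.
\]
Take the supremum in $t$ and use Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diffuse}]
Proposition~\ref{prop:wellposed} gives existence and uniqueness. Put $R:=u^\e-u_a$, so that $\LL R=S_1+\e^{-1}S_2$. On $\p\Omega$ the vector $\nx V$ is tangential, so $w\cdot\nx V$ has zero flux through each hemisphere. Therefore $\PP u_a=V$, and
\[
R=\PP R+H\quad\text{on }\Gamma_-,\qquad H:=\e\,(h+w\cdot\nx V),
\]
where $H$ satisfies \eqref{flux}. By \eqref{V} and the trace inequality, $\nm{H}_{L^2(\Gamma_-)}\ls\e$. Lemma~\ref{lem:energy} and \eqref{errors} now give \eqref{main2}.
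\end{proof}

\section{Specular-Reflection Boundary Problem}\label{sec:specular}

\subsection{Asymptotic Analysis}

Since $\p_nV=0$, the function \eqref{ua2} satisfies $u_a=\RR u_a$ on $\Gamma_-$. It remains to account for $h$. Extend $h$ by zero to $\Gamma_+$. Because $h|_{\Gamma_0}=0$, the extension is Lipschitz on $\Gamma$, and $|h|\ls|w\cdot n|$. Following \cite{O}, put
\[
E:=\chi(d/\e)\,\tilde h,\qquad\tilde h(t,x,w):=h(t,y(x),w).
\]
Then $E-\RR E=h$ on $\Gamma_-$, and $\LL(\e E)=E_1+\e^{-1}E_2$ with
\[
E_1:=\chi(d/\e)\,(\e\p_t+w\cdot\nx)\tilde h,\qquad E_2:=\chi'(d/\e)\,(w\cdot\nx d)\,\tilde h+E-\ol E.
\]
Condition \eqref{flux} gives $\ol{E_2}=0$. The functions $E$, $E_1$ and $E_2$ are bounded uniformly in $\e$ and supported in $\{d\le d_0\e\}$. Hence
\begin{align}\label{E}
\nm{E(0)}_{L^2}+\nm{E}_{L^2(Q)}+\nm{E_1}_{L^2(Q)}+\nm{E_2}_{L^2(Q)}\ls\e^{1/2}.
\end{align}

\subsection{Remainder Estimate}

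\begin{proof}[Proof of Theorem~\ref{thm:specular}]
Proposition~\ref{prop:wellposed} gives existence and uniqueness. The remainder $R:=u^\e-u_a-\e E$ satisfies $R=\RR R$ on $\Gamma_-$ and
\[
\LL R=(S_1-E_1)+\e^{-1}(S_2-E_2).
\]
Lemma~\ref{lem:energy}, with \eqref{errors} and \eqref{E}, gives $\nm{R}_{L^\infty_tL^2_{x,w}}\ls\e^{1/2}$. Since $u^\e-U=R+(u_a-U)+\e E$, the same two bounds yield \eqref{main2}.
\end{proof}

\end{document}
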